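\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\title[Tangent bundles of Quot schemes via residues]{Tangent bundles of Quot schemes on curves via the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be the Quot scheme of length $d\geq 2$ quotients of a vector bundle $E$ on a smooth projective curve $C$. Bansal, Sarkar and Vats found the indecomposable summands of $T_Q$ and their endomorphism algebras. We give a short elementary proof of their theorem. By moving one point of the quotient at a time, we show that $\End(T_Q)$ is spanned by the identity and the tensor products of $1$-forms on $C$ with vector fields on $\mathbb{P}_C(E)$. All cases of the theorem follow from this description.
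\end{abstract}

\maketitle

\begin{center}
\textbf{Keywords}: Quot scheme, tangent bundle, simple vector bundle

\textbf{MSC Number: 14C05, 14F06}
\end{center}

\section{Introduction}

All varieties are defined over $\CC$. Let $C$ be a smooth projective curve of genus $g$ and $E$ a vector bundle of rank $r\geq 1$ on $C$. The subsheaves of colength $d$ in $E$ are the points of the Quot scheme $Q_d(E,C)$, a smooth projective variety of dimension $rd$. The basic examples are the symmetric power $C^{(d)}$, for $r=1$, and the projective bundle $P:=\mathbb{P}_C(E)$, for $d=1$.

The tangent bundles of these varieties have been considered by several authors. For $g\geq 2$, \cite{BDH} finds the vector fields when $E$ is trivial, and \cite{BGS} computes the cohomology of the tangent bundle for every $E$ of rank at least two. For $r=1$ the cotangent bundle is a tautological bundle, and \cite{KrugSym} treats the simplicity of such bundles. Following the work \cite{Sarkar} on Hilbert schemes of surfaces, Bansal, Sarkar and Vats proved the theorem below. The purpose of this note is to give a simpler proof of it.

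Recall that a vector bundle is \textit{simple} if its only endomorphisms are the scalars. A bundle $E$ on an elliptic curve is \textit{semihomogeneous} if each translate of $E$ is isomorphic to a twist of $E$ by a line bundle. We put $\ad E=\mathcal{E}nd(E)/\OO_C$.

\begin{maintheorem}[{\cite[Theorem A]{BSV}}]\label{A}
Let $d\geq 2$ and $Q=Q_d(E,C)$.
\begin{enumerate}
\item[(a)] For $g=0$, the bundle $T_Q$ is simple.
\item[(b)] For $g=1$ and $E$ not semihomogeneous, $T_Q$ is indecomposable and is not simple.
\item[(c)] For $g=1$ and $E$ semihomogeneous, the Albanese map $a:Q\to\Alb(Q)\cong C$ is smooth, its relative tangent bundle $T_a$ is simple, and $T_Q\cong\OO_Q\oplus T_a$.
\item[(d)] For $g\geq 2$ and $E$ not simple, $T_Q$ is indecomposable and is not simple.
\item[(e)] For $g\geq 2$ and $E$ simple, $T_Q$ is simple.
\end{enumerate}
In cases (b) and (d), the $\CC$-algebra $\End(T_Q)$ is the direct sum of $\CC\cdot\id$ and a square-zero ideal isomorphic to $H^0(C,\omega_C)\otimes H^0(C,\ad E)$.
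\end{maintheorem}

We deduce this from one formula, valid in every genus and rank. A $1$-form $\alpha$ on $C$ induces a $1$-form $\alpha^{(d)}$ on $Q$, and a vector field $v$ on $P$ induces a vector field $v^{(d)}$ on $Q$; see \S 2 and Lemma \ref{fields}. Together they define the endomorphism $\alpha^{(d)}\otimes v^{(d)}:\xi\mapsto\alpha^{(d)}(\xi)\,v^{(d)}$ of $T_Q$.

\begin{maintheorem}\label{B}
Let $d\geq 2$ and $Q=Q_d(E,C)$. The linear map
\[
\CC\oplus\bigl(H^0(C,\omega_C)\otimes H^0(P,T_P)\bigr)\longrightarrow\End(T_Q),
\qquad
(\lambda,\alpha\otimes v)\longmapsto\lambda\cdot\id+\alpha^{(d)}\otimes v^{(d)},
\]
is bijective.
\end{maintheorem}

Here is the idea. A general point of $Q$ is a set of $d$ points of $P$, so an endomorphism of $T_Q$ is generically a $d\times d$ block matrix. If we move only the $i$-th point, the block from the $i$-th summand to the $j$-th, for $j\neq i$, becomes a vector valued $1$-form on $C$. This form has at most one pole, which is simple, so by the residue theorem it has none. This accounts for the terms $\alpha^{(d)}\otimes v^{(d)}$. What is left is block diagonal, and the same one-point family shows that it is a scalar.

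The proof in \cite{BSV} compares $T_Q$ with $T_{C^{(d)}}$ along the Hilbert--Chow morphism. It relies on the flatness and the fibres of that morphism \cite{GS}, on the direct image of its relative tangent sheaf \cite{Torelli}, and on the simplicity theorem of \cite{KrugSym}. In genus one it also needs the automorphism groups of $C^{(d)}$ and $Q$, a separate theorem on Kummer-Quot schemes, and the semistability of semihomogeneous bundles. None of these is used here. We need only the basic properties of Quot schemes recalled in \S 2 and, to interpret the genus one statements, Blanchard's lemma and standard facts on maps to abelian varieties. We do not treat the further results of \cite{BSV} on $d=1$, on Kummer-Quot schemes and on products.

Some of our ingredients come from earlier work. Passing to ordered configurations of points is a device of \cite{BDH} and \cite{BSV}, and the latter already builds the nilpotent endomorphisms out of vertical vector fields. The one-point family comes from the last stage of the tower of elementary modifications used in \cite{KrugQuot}, which globalizes a construction of \cite{GS}. Lemma \ref{fields} is known, see \cite[Theorem 1.2]{BGS} and \cite[Corollary B]{Torelli}, but we prove it directly.

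\section{Notation and conventions}

\begin{itemize}
\item The fibre of a vector bundle $F$ at a point $x$ is written $F(x)$. Projective bundles parametrize one-dimensional quotients.

\item For $n\geq 1$ put $Q_n=Q_n(E,C)$. It is smooth, irreducible and projective. The universal subsheaf $\KK\subset E\boxtimes\OO$ on $C\times Q_n$ is locally free, and $T_{Q_n}$ is the direct image of $\mathcal{H}om(\KK,(E\boxtimes\OO)/\KK)$, compatibly with base change. In particular $T_{Q_n}(K)=\Hom(K,E/K)$: the tangent vector to a family of quotient maps is its derivative, restricted to $K$. For background see \cite[\S 2.2]{HL} and \cite[\S 2]{BFP}.

\item Let $\pi:P=Q_1\to C$ be the projection, and $K_p\subset E$ the subsheaf corresponding to $p\in P$. By the Euler sequence, $0\to\ad E\to\pi_*T_P\to T_C\to 0$ is exact, and hence so is
\begin{equation}\label{delta}
0\longrightarrow H^0(C,\ad E)\longrightarrow H^0(P,T_P)\xrightarrow{\ \delta\ }H^0(C,T_C)\longrightarrow H^1(C,\ad E).
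\end{equation}

\item Let $X_n\subset P^n$ be the open set where $\pi(p_1),\dots,\pi(p_n)$ are distinct, and define
\[
\sigma:X_n\longrightarrow Q_n,\qquad (p_1,\dots,p_n)\longmapsto K=K_{p_1}\cap\dots\cap K_{p_n}.
\]
Here $E/K=\bigoplus_jE/K_{p_j}$, and $K=K_{p_j}$ near $\pi(p_j)$. Therefore
\begin{equation}\label{sum}
T_{Q_n}(K)=\bigoplus_{j}\Hom(K,E/K_{p_j})=\bigoplus_{j}T_P(p_j),
\end{equation}
and this identification is $\dd\sigma$. So $\sigma$ is \'etale, and its image is open and dense.

\item Using \eqref{sum}, we write the pullback to $X_n$ of a vector field $w$ on $Q_n$ as $(w_1,\dots,w_n)$. Similarly, $\psi\in\End(T_{Q_n})$ has \textit{blocks} $\psi_{ji}:T_P(p_i)\to T_P(p_j)$, which depend on the point of $X_n$ and determine $\psi$. Since $\sigma$ is symmetric, permuting the points permutes the components of $w$ and the blocks of $\psi$.

\item Let $a:Q_n\to\Pic^n(C)$ be the morphism $K\mapsto\det E\otimes(\det K)^{-1}$, so that $a\circ\sigma$ sends $(p_i)$ to $\OO_C(\sum_i\pi(p_i))$. A form $\alpha\in H^0(C,\omega_C)$ corresponds to a translation invariant form on $\Pic^n(C)$, whose pullback under $a$ we call $\alpha^{(n)}$. Writing $\alpha$ also for $\pi^*\alpha$, we have in terms of \eqref{sum}
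\begin{equation}\label{form}
\alpha^{(n)}(\xi_1,\dots,\xi_n)=\alpha(\xi_1)+\dots+\alpha(\xi_n).
\end{equation}
\end{itemize}

\section{Some preliminary results}

The first lemma is all that we need to know about the collision of two points.

\begin{lemma}\label{W}
Let $F$ be a vector bundle of rank $r$ on $C$, let $x\in C$, and put $V=F(x)^*$. Let $Y=Q_1(F,C)=\mathbb{P}_C(F)$, with universal subsheaf $\KK$ and with fibre $Y_x$ over $x$. Consider the vector bundle $W=(\KK|_{\{x\}\times Y})^*$ on $Y$, which the inclusion $\KK\subset F\boxtimes\OO_Y$ identifies with $V\otimes\OO$ over $Y\setminus Y_x$. Under this identification:
\begin{enumerate}
\item every homomorphism $T_Y\to W$ is the pullback of an element of $H^0(C,\omega_C)\otimes V$;
\item if $g\geq 1$ or $r\geq 2$, every global section of $W$ is constant;
\item every endomorphism of $W$ is a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
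Let $t$ be a local coordinate at $x$, and regard the points of $Y_x$ as lines in $V$. The universal quotient is the line bundle $\OO_Y(1)$ placed on the graph of $Y\to C$. This graph meets $\{x\}\times Y$ transversally along $Y_x$, so
\[
W^*=\ker\bigl(F(x)\otimes\OO_Y\longrightarrow\OO_Y(1)|_{Y_x}\bigr).
\]
Near a point of $Y_x$, choose a frame $e_1,\dots,e_r$ of $F(x)\otimes\OO_Y$ with $e_2,\dots,e_r$ in this kernel. Then $t^{-1}e_1^*,e_2^*,\dots,e_r^*$ is a frame of $W$, and $e_1^*(y)$ spans the line $y$ for $y\in Y_x$. Thus the local sections of $W$ are exactly the $V$-valued functions $s$ such that
\begin{equation}\label{pole}
s\text{ has at most a simple pole along }Y_x,\quad\text{and}\quad (ts)(y)\in y\ \text{ for } y\in Y_x.
\end{equation}

\underline{$(1)$:} A homomorphism $T_Y\to W$ is a $V$-valued $1$-form on $Y\setminus Y_x$ with at most a simple pole along $Y_x$. Projective spaces have no nonzero $1$-forms and no nonconstant functions, so this form is pulled back from $C\setminus\{x\}$. As $Y\to C$ is smooth, the form on $C$ has at most a simple pole at $x$. It has no other pole, so its residue at $x$ vanishes and it is regular.

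\underline{$(2)$:} In the same way, a section of $W$ comes from a $V$-valued function $s$ on $C$ whose only possible pole is a simple one at $x$. If $g\geq 1$, such a function is constant. If $r\geq 2$, the vector $(ts)(x)$ lies on every line of $V$ by \eqref{pole}, hence is zero. So $s$ is regular, and again constant.

\underline{$(3)$:} For $r=1$, $W$ is a line bundle. For $r\geq 2$, by (2) an endomorphism of $W$ sends constant sections to constant sections, so it is given by a fixed linear map $V\to V$. Since it preserves condition \eqref{pole}, this map preserves every line of $V$. Hence it is a scalar.
\end{proof}

\begin{lemma}\label{move}
Let $n\geq 2$ and $i\neq j$. Fix points $p_k\in P$, for $k\neq i$, in distinct fibres of $\pi$, and let $p_i$ vary in the complement $P^\circ$ of these fibres.
\begin{enumerate}
\item For $\psi\in\End(T_{Q_n})$, the $T_P(p_j)$-valued $1$-form $\psi_{ji}$ on $P^\circ$ is the pullback of an element of $H^0(C,\omega_C)\otimes T_P(p_j)$.
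\item If $g\geq 1$ and $w$ is a vector field on $Q_n$, then $w_j$ does not depend on $p_i$.
\item If all off-diagonal blocks of $\psi\in\End(T_{Q_n})$ vanish on $X_n$, then $\psi_{jj}$ is a scalar on $P^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{W} with $F=\bigcap_{k\neq i}K_{p_k}$ and $x=\pi(p_j)$. A subsheaf of colength one in $F$ has colength $n$ in $E$, which gives a morphism $\iota:Y\to Q_n$. The map $p_i\mapsto F\cap K_{p_i}$ identifies $P^\circ$ with a dense open subset of $Y\setminus Y_x$, on which $\iota$ agrees with $\sigma$.

Fix a generator of the length one sheaf $E/K_{p_j}$. Every $K\in Y$ is locally free and contained in $K_{p_j}$, so we have a surjection
\[
\Hom(K,E/K)\longrightarrow\Hom(K,E/K_{p_j})=K(x)^*.
\]
For the universal family on $C\times Y$, the same construction gives a surjection of vector bundles $q:\iota^*T_{Q_n}\to W$ on the whole of $Y$. Over $P^\circ$ it is the projection of \eqref{sum} onto $T_P(p_j)=\Hom(F,E/K_{p_j})=V$.

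Now (1) is Lemma \ref{W}(1) for $q\circ\iota^*\psi\circ\dd\iota$, and (2) is Lemma \ref{W}(2) for $q(\iota^*w)$. In (3), the map $q\circ\iota^*\psi$ vanishes on $\ker q$ over $P^\circ$, hence over $Y$. So $\psi$ induces an endomorphism of $W$, equal to $\psi_{jj}$ over $P^\circ$, and Lemma \ref{W}(3) applies.
\end{proof}

\begin{lemma}\label{fields}
Let $n\geq 1$. For each $v\in H^0(P,T_P)$ there is a unique vector field $v^{(n)}$ on $Q_n$ whose pullback to $X_n$ is $(v(p_1),\dots,v(p_n))$. If $g\geq 1$, every vector field on $Q_n$ has this form.
\end{lemma}

\begin{proof}
We use the usual description of $v$ by differential operators (compare \cite[\S 3]{BGS}). Over an affine open $U\subset C$ with an \'etale coordinate $t$ and a trivialization of $E$, write points of $P$ as $p=(x,[\phi])$, where $\phi$ is a row vector. By the Euler sequence, $v$ is given by $\dot t=h(x)$, $\dot\phi=\phi A(x)$, for a function $h$ and a matrix of functions $A$ on $U$. Differentiating the quotient map $s\mapsto\phi s(x)$ shows that $v(p)\in\Hom(K_p,E/K_p)$ is
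\[
s\longmapsto Ds\bmod K_p,\qquad\text{where } D=h\,\partial_t+A.
\]
A change of coordinate or trivialization preserves operators of this shape, and $v$ determines $D$ up to adding a scalar function.

Let $D$ act on $E\boxtimes\OO$ over $U\times Q_n$, along the first factor. The map $\KK\to(E\boxtimes\OO)/\KK$, $s\mapsto Ds\bmod\KK$, is $\OO$-linear by the Leibniz rule, and does not change when a scalar function is added to $D$. So these maps glue over $C\times Q_n$ and define a vector field $v^{(n)}$. By construction its $j$-th component in \eqref{sum} is $v(p_j)$. It is unique because $\sigma$ is dominant.

Now let $g\geq 1$, and let $w$ be a vector field on $Q_n$. We may assume $n\geq 2$. By Lemma \ref{move}(2), $w_j$ is constant on the fibres of the $j$-th projection $X_n\to P$, as these are smooth and connected. This projection is surjective and has local sections, obtained by fixing the other points. So $w_j=v_j(p_j)$ for a regular vector field $v_j$ on $P$. By symmetry the $v_j$ are all equal.
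\end{proof}

The last lemma is standard, and serves only to interpret the genus one statements of Theorem \ref{A}.

\begin{lemma}\label{elliptic}
Suppose $g=1$. Then:
\begin{enumerate}
\item $a:Q_n\to\Pic^n(C)\cong C$ is the Albanese map;
\item $E$ is semihomogeneous if and only if the map $\delta$ in \eqref{delta} is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{$(1)$:} Let $B$ be an abelian variety. Recall from \cite[\S\S 2--3]{Milne} that a rational map from a smooth variety to $B$ is a morphism, that a morphism from a projective space to $B$ is constant, and that a morphism from an abelian variety to $B$ is a homomorphism up to translation. So for any morphism $f:Q_n\to B$, the map $f\circ\sigma$ extends to $P^n$ and descends to a map $C^n\to B$ of the form $(x_i)\mapsto b+\sum_if_i(x_i)$, with homomorphisms $f_i$. By symmetry the $f_i$ are equal. Hence $f$ factors through $a$, and does so uniquely since $a$ is surjective.

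\underline{$(2)$:} Two bundles on $C$ have isomorphic projectivizations over $C$ exactly when they differ by a line bundle twist. So $E$ is semihomogeneous if and only if every translation of $C$ lifts to an automorphism of $P$. Blanchard's lemma \cite[Proposition 4.2.1]{BSU} says that an action of a connected algebraic group descends uniquely along a proper morphism $f$ with $f_*\OO=\OO$. It yields a homomorphism $\eta:\Aut^0(P)\to\Aut^0(C)\cong C$ with differential $\delta$. If $\delta\neq 0$, then $\eta$ is surjective, so every translation lifts. Conversely, suppose every translation lifts. Since $\Aut(P)$ has countably many components, two distinct translations have lifts in the same component. Then $\eta$ is nontrivial, and so $\delta\neq 0$ as we are in characteristic zero.
\end{proof}

\section{Tangent bundle of Quot schemes}

Let $d\geq 2$ and $Q=Q_d$, and fix a basis $\alpha_1,\dots,\alpha_g$ of $H^0(C,\omega_C)$. Theorem \ref{B} is proved in Steps 1 and 2, and Theorem \ref{A} in Steps 3 and 4. By \eqref{form} and Lemma \ref{fields}, for all $i,j$ we have
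\begin{equation}\label{block}
\bigl(\alpha^{(d)}\otimes v^{(d)}\bigr)_{ji}=\alpha(p_i)\otimes v(p_j).
\end{equation}

\underline{\textbf{Step 1:}} Given $\psi\in\End(T_Q)$, we show that there are unique $v_1,\dots,v_g\in H^0(P,T_P)$ with
\begin{equation}\label{21}
\psi_{21}=\sum_{k=1}^g\alpha_k(p_1)\otimes v_k(p_2)\quad\text{on }X_d.
\end{equation}

Uniqueness holds because the $\alpha_k$ are linearly independent on every dense open subset of $P$. For $g=0$, Lemma \ref{move}(1) gives $\psi_{21}=0$, as required. So let $g\geq 1$.

Let $G\subset P\times Q_{d-1}$ be the open set of pairs $(p,F)$ with $\pi(p)$ outside the support of $E/F$. Just as in \eqref{sum}, the pullback of $T_Q$ under the morphism $G\to Q$, $(p,F)\mapsto K_p\cap F$, is the direct sum of the pullbacks of $T_P$ and $T_{Q_{d-1}}$. So $\psi$ has a component
\[
\beta(p,F):T_P(p)\longrightarrow T_{Q_{d-1}}(F),
\]
which is regular on $G$. For $F=\sigma(p_2,\dots,p_d)$ we have $\beta(p_1,F)=(\psi_{21},\dots,\psi_{d1})$. Hence, by Lemma \ref{move}(1), for each $F$ in the dense open set $\sigma(X_{d-1})$ there are unique vectors $u_k(F)\in T_{Q_{d-1}}(F)$ such that
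\begin{equation}\label{beta}
\beta(p,F)(\xi)=\sum_{k=1}^g\alpha_k(\xi)\,u_k(F)\qquad\text{whenever }(p,F)\in G\text{ and }\xi\in T_P(p).
\end{equation}

We claim that the $u_k$ extend to regular vector fields on $Q_{d-1}$. Let $F_0\in Q_{d-1}$ be any point. By the linear independence above, there are points $z_1,\dots,z_g\in P$ with $(z_l,F_0)\in G$, and vectors $\xi_l\in T_P(z_l)$, such that the matrix $(\alpha_k(\xi_l))$ is invertible. The vector fields $F\mapsto\beta(z_l,F)(\xi_l)$ are regular near $F_0$, and by \eqref{beta} each $u_k$ is a linear combination of them with constant coefficients. This proves the claim.

By Lemma \ref{fields}, $u_k=v_k^{(d-1)}$ for some $v_k\in H^0(P,T_P)$. The component of \eqref{beta} in $T_P(p_2)$ is now \eqref{21}.

\medskip

\underline{\textbf{Step 2:}} We finish the proof of Theorem \ref{B}.

With $\psi$ and $v_k$ as in Step 1, put $\psi'=\psi-\sum_k\alpha_k^{(d)}\otimes v_k^{(d)}$. By \eqref{block} and \eqref{21} we have $\psi'_{21}=0$, so by symmetry all off-diagonal blocks of $\psi'$ vanish. By Lemma \ref{move}(3), $\psi'_{jj}=\lambda_j\cdot\id$ for a regular function $\lambda_j$ on $X_d$. The values of $\lambda_j$ are roots of the characteristic polynomial of $\psi'$, whose coefficients are constant since $Q$ is projective and connected. As $X_d$ is connected, each $\lambda_j$ is constant. By symmetry they have a common value $\lambda$, and so $\psi'=\lambda\cdot\id$.

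Thus the map in Theorem \ref{B} is surjective. It is also injective: if $\lambda\cdot\id+\sum_k\alpha_k^{(d)}\otimes v_k^{(d)}=0$, then \eqref{block} and the uniqueness in Step 1 give $v_k=0$ for all $k$, and then $\lambda=0$. \qed

\medskip

\underline{\textbf{Step 3:}} We deduce all of Theorem \ref{A} apart from (c).

Part (a) is immediate from Theorem \ref{B}. In cases (b), (d) and (e) we have $\delta=0$, by Lemma \ref{elliptic}(2) if $g=1$, and because $H^0(C,T_C)=0$ if $g\geq 2$. So $H^0(P,T_P)=H^0(C,\ad E)$, and every vector field $v$ on $P$ is tangent to the fibres of $\pi$. By \eqref{form}, $\alpha^{(d)}(v^{(d)})=0$ for all $\alpha$ and $v$. Hence any two endomorphisms of the form $\alpha^{(d)}\otimes v^{(d)}$ compose to zero, and Theorem \ref{B} reads
\[
\End(T_Q)=\CC\cdot\id\oplus I,\qquad I\cong H^0(C,\omega_C)\otimes H^0(C,\ad E),\qquad I^2=0.
\]
This algebra has no idempotents other than $0$ and $\id$, so $T_Q$ is indecomposable. As $g\geq 1$, it is simple exactly when $H^0(C,\ad E)=0$. The trace splits $\mathcal{E}nd(E)$ as $\OO_C\oplus\ad E$, so this vanishing means that $E$ is simple. We obtain (d), (e) and the last assertion of the theorem.

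For (b) it remains to see that $H^0(C,\ad E)\neq 0$. Since $\delta=0$ and $H^0(C,T_C)\neq 0$, the sequence \eqref{delta} gives $H^1(C,\ad E)\neq 0$. The bundle $\ad E$ is self-dual and $\omega_C$ is trivial, so we conclude by Serre duality.

\medskip

\underline{\textbf{Step 4:}} We deduce (c) of Theorem \ref{A}.

By Lemma \ref{elliptic}(1), $a$ is the Albanese map. Trivialize the tangent bundle of $\Pic^d(C)$ by the invariant form corresponding to $\alpha=\alpha_1$. Then $\dd a$ becomes $\alpha^{(d)}:T_Q\to\OO_Q$. By Lemma \ref{elliptic}(2), there is a vector field $v$ on $P$ for which $\alpha(v)$ is a nonzero constant, and we scale $v$ so that this constant is $1/d$. By \eqref{form}, $\alpha^{(d)}(v^{(d)})=1$. So $a$ is smooth, and
\[
T_Q=\OO_Q\cdot v^{(d)}\oplus\ker\alpha^{(d)}\cong\OO_Q\oplus T_a.
\]
Finally, extend a given endomorphism of $T_a$ to $T_Q$, by zero on the first summand. By Theorem \ref{B}, the extension equals $\lambda\cdot\id+\alpha^{(d)}\otimes w^{(d)}$ for some $\lambda\in\CC$ and $w\in H^0(P,T_P)$. Its restriction to $T_a=\ker\alpha^{(d)}$ is $\lambda\cdot\id$. Hence $T_a$ is simple. \qed

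\end{document}
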